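\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Oper}{\Omega_{\mathrm{per}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of pressure estimates for Euler flows]{A short proof of the pressure estimates for steady two-dimensional Euler flows with finite total curvature}
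\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gui, Li, Xie and Xu recently proved a theorem on bounded steady $H^1_{\loc}$ Euler flows of finite total curvature in the plane, the half-plane, the infinite strip and the periodic strip. It comprises a rigidity statement, the convergence of the pressure at infinity, and a sharp lower bound for the total curvature by the pressure oscillation. We give a short proof of the whole theorem under the same hypotheses.

We regard the total curvature as the area, counted with multiplicity, of the image of the map formed by the pressure and the flow angle. One integration by parts and the area formula then give a local oscillation estimate. The continuity of the pressure, its limits at infinity and the sharp bounds all follow by choosing a cutoff function. No regularity theory for pressure level sets is needed, and extremal flows are constructed directly in all four domains.
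\end{abstract}

\maketitle

\section{Introduction}

We consider steady motions of a planar ideal fluid, whose velocity $\bv=(v_1,v_2)$ and pressure $P$ satisfy
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\bv=0\qquad\text{in }\Omega .
\end{equation}
With $\T=\R/2\pi\Z$, the fluid occupies one of the domains
\[
\R^2,\quad \R^2_+=\R\times(0,\infty),\quad
\Omega_\infty=\R\times(-1,1),\quad \Oper=\T\times(-1,1).
\]
By a \emph{flow} in $\Omega$ we mean a solution $\bv,P\in H^1_{\loc}(\overline\Omega)$ of \eqref{Euler} such that
\begin{equation}\label{slip}
v_2=0\quad\text{on }\partial\Omega
\end{equation}
in the trace sense. It is a \emph{shear flow} if $\bv(x)=V(x\cdot\be^\perp)\be$ for some unit vector $\be$ and some function $V$, where $(a,b)^\perp=(-b,a)$. Its \emph{total curvature} is
\[
\cT(\bv,\Omega)=\int_{\Omega\cap\{\bv\ne0\}}
\frac{|v_1\nabla v_2-v_2\nabla v_1|^2}{|\bv|^2}\,dx .
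\]

Hamel and Nadirashvili \cite{HN1,HN2} showed that bounded $C^2$ flows whose speed stays away from zero are shear flows. To deal with stagnation points, Gui, Xie and Xu \cite{GXX} introduced the total curvature into this subject. They classified flows by their sets of directions and proved an equidistribution property of the total curvature over directions. Non-shear flows of finite total curvature in the strip were constructed in \cite{GXX,DR,GRXX}.

Gui, Li, Xie and Xu \cite{GLXX} then found that the total curvature controls the pressure. Their result, Theorem~\ref{thm:main} below, has since been used in \cite{GWXY} to characterize shear flows in the strip. Their proof follows the turning of $\bv$ along the level curves of $P$, and at $H^1$ regularity this takes considerable preparation. The Hardy space estimate of \cite{CLMS} gives $P\in W^{2,1}_{\loc}$. The Morse--Sard and approximation theorems of \cite{BKK} describe almost every level set. Traces of $\bv$ are constructed on these sets and combined with the Sobolev coarea formula \cite{MSZ}. The periodic strip requires in addition the weak Bernoulli theorem of \cite{KPR} and a topological case analysis. Finally, the extremal flows in the half-plane and the infinite strip come from existence theorems for semilinear elliptic equations.

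The purpose of this paper is to prove the same theorem without any of these tools.

\subsection{Main results}
We say that a flow has \emph{no essential stagnation points} if $|\bv|$ has a positive essential infimum on every bounded part of $\Omega$. We write $\osc_U P$ for the essential supremum of $P$ on $U$ minus its essential infimum.

\begin{theorem}[{\cite[Theorem 1.1]{GLXX}}]\label{thm:main}
Let $(\bv,P)$ be a flow in one of the four domains, with $\bv\in L^\infty(\Omega)$ and $\cT(\bv,\Omega)<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In $\R^2$ and $\R^2_+$, if there are no essential stagnation points, then $\bv$ is a shear flow.
\item $P$ is bounded and continuous on $\overline\Omega$. In $\R^2$ and $\R^2_+$ it has a limit as $|x|\to\infty$. In $\Omega_\infty$ it converges to constants $P_\pm$ as $x_1\to\pm\infty$, uniformly in $x_2\in[-1,1]$.
\item With $c_\Omega=2\pi$ for $\R^2$ and $\Oper$, and $c_\Omega=\pi$ for $\R^2_+$ and $\Omega_\infty$,
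\begin{equation}\label{eq:sharp}
\cT(\bv,\Omega)\ge c_\Omega\osc_\Omega P .
\end{equation}
In each of the four domains, equality holds for some bounded non-shear flow of finite total curvature.
\end{enumerate}
\end{theorem}

As in \cite{GLXX}, part (i) is a case of a more general statement, which also contains the $H^1_{\loc}$ form of the Hamel--Nadirashvili theorems.

\begin{theorem}[{\cite[Theorem 1.2]{GLXX}}]\label{thm:rigid}
Let $(\bv,P)$ be a flow in $\R^2$ or $\R^2_+$ with no essential stagnation points. If $\nabla P\in L^q(\Omega)$ for some $1\le q\le2$, then $P$ is constant and $\bv$ is a shear flow.
\end{theorem}

\begin{coro}[{\cite[Corollary 1.3]{GLXX}}]\label{cor:HN}
A flow in $\R^2$, $\R^2_+$ or $\Omega_\infty$ with $0<a\le|\bv|\le b<\infty$ a.e., for some constants $a$ and $b$, is a shear flow.
\end{coro}

\begin{remark}
In the three unbounded domains, our proof uses $\bv\in L^\infty$ only to obtain $\nabla P\in L^2$. There, part (ii) and inequality \eqref{eq:sharp} remain true if boundedness is replaced by $\nabla P\in L^q(\Omega)$ for some $1\le q\le 2$.
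\end{remark}

\subsection{Main ingredients of the proof}

\subsubsection{Counting preimages}
Let $\theta\in\T$ be the angle of $\bv$. The integrand of the total curvature is the Jacobian $J$ of the map $F=(P,\theta)$, which takes values in the cylinder $\R\times\T$. In the plane, \eqref{eq:sharp} will therefore follow if $F$ covers almost all of the band $(\inf P,\sup P)\times\T$.

We count the preimages of $(t,\vartheta)$ under $F$. Testing $\Div\nabla^\perp P=0$ with functions of $P$ and $\theta$ shows that the count does not depend on $\vartheta$. For almost every $t$ between $\inf P$ and $\sup P$ the count is nonzero, because a Sobolev function on a connected set cannot skip a set of values of positive measure. A nonzero count is at least one. Carried out with a cutoff function $\eta\ge 0$ that is at least $1$ on a connected open set $U$, this argument gives
\begin{equation}\label{eq:intro}
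\osc_U P\le\frac1{2\pi}\int\eta J\,dx+\frac12\int|\nabla P|\,|\nabla\eta|\,dx .
\end{equation}
In the plane, small discs give continuity, large annuli give the limit at infinity, and large discs give \eqref{eq:sharp}.

\subsubsection{Extension across the walls}
Reflection doubles the total curvature, which accounts for the constant $\pi$ in $\R^2_+$ and $\Omega_\infty$. In $\Oper$ we extend instead by a horizontal vector field. This extension need not solve the Euler equations, but it adds no area to the image of $F$, so the constant $2\pi$ is kept.

\subsubsection{Relation to earlier ideas}
The central role of $P$, the link between $\nabla P$ and $\nabla\theta$, the reflection, and the use of Bernoulli's law on the periodic walls all come from \cite{GLXX}. Testing the equation with regularized functions of the angle is the method of \cite{GXX}, and Step~1 in Section~\ref{sec:local} may be read as a localized, two-variable version of the equidistribution proved there. Obtaining continuity from the sign of a Jacobian is in the spirit of the theory of mappings of finite distortion \cite{VG,GHP}. That theory is not used here, and $F$ is in general not an $H^1$ map near stagnation points. What we add is the counting argument leading to \eqref{eq:intro}, the horizontal extension, and a direct treatment of the extremal flows.

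\medskip
Section~\ref{sec:prelim} fixes notation and states the textbook facts we use. Rigidity is proved in Section~\ref{sec:rigid}. Section~\ref{sec:local} contains \eqref{eq:intro} and the proof of Theorem~\ref{thm:main}(ii). Inequality \eqref{eq:sharp} is proved in Section~\ref{sec:lower}, and the extremal flows are given in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is the plane or one of the flat cylinders $\R\times(\R/4\Z)$ and $\T\times\R$. Sobolev functions are represented by Borel functions, and $\nabla^\perp=(-\partial_2,\partial_1)$. By density of smooth functions,
\begin{equation}\label{eq:ibp}
\int_M\nabla^\perp f\cdot\nabla\phi\,dx=0
\end{equation}
for all $f\in H^1_{\loc}(M)$ and all compactly supported $\phi\in H^1(M)$. We also use two standard facts.

\emph{Chain rule} \cite[Theorem 2.1.11]{Z}. If $\beta$ is a bounded Borel function on $\R$, $h(t)=\int_0^t\beta$ and $f\in H^1_{\loc}$, then $h(f)\in H^1_{\loc}$ and $\nabla h(f)=\beta(f)\nabla f$ a.e.

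\emph{Lifting} \cite{BM}. Every unit vector field in $H^1_{\loc}(\R^2)$ equals $(\cos\theta,\sin\theta)$ for some real-valued $\theta\in H^1_{\loc}(\R^2)$.

\medskip
Let $\bv,P\in H^1_{\loc}(M)$ be any pair, not necessarily a solution. On $\{\bv\ne0\}$ we set $\theta=\arg\bv\in\T$ and
\begin{equation}\label{eq:def}
F=(P,\theta),\qquad
\nabla\theta:=\frac{v_1\nabla v_2-v_2\nabla v_1}{|\bv|^2},\qquad
J=\nabla^\perp P\cdot\nabla\theta .
\end{equation}
The middle formula defines the symbol $\nabla\theta$; no regularity of $\theta$ is asserted. We put $J=0$ on $\{\bv=0\}$, and integrals involving $F$ are taken over $\{\bv\neq0\}$.

If $\Div\bv=0$, then $v_1\nabla v_2-v_2\nabla v_1=(\bv\cdot\nabla v_2,-\bv\cdot\nabla v_1)$. For divergence-free fields, the momentum equation is therefore equivalent to
\begin{equation}\label{eq:rot}
\nabla^\perp P=v_1\nabla v_2-v_2\nabla v_1\qquad\text{a.e.}
\end{equation}
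Wherever \eqref{eq:rot} holds, we have
\begin{equation}\label{eq:J}
|\nabla P|\le|\bv|\,|\nabla\bv|,\qquad
J=|\bv|^2|\nabla\theta|^2=\frac{|\nabla P|^2}{|\bv|^2}\quad\text{if }\bv\ne0 .
\end{equation}
Hence every flow satisfies
\begin{equation}\label{eq:L2}
\cT(\bv,\Omega)=\int_\Omega J\,dx,\qquad
\|\nabla P\|_{L^2(\Omega)}^2\le\|\bv\|_{L^\infty(\Omega)}^2\,\cT(\bv,\Omega).
\end{equation}

The next lemma is the usual area formula for Sobolev maps; see also \cite{Haj}.

\begin{lemma}\label{lem:area}
Let $\bv,P\in H^1_{\loc}(M)$. There is a Borel set $G\subset\{\bv\ne0\}$, of full measure in $\{\bv\ne0\}$, such that for every Borel function $\phi\ge0$ on $M$,
\[
\int_M\phi\,|J|\,dx=\int_{\R\times\T}\ \sum_{x\in G\cap F^{-1}(y)}\phi(x)\,dy .
\]
\end{lemma}

\begin{proof}
Outside a set of arbitrarily small measure, a Sobolev function and its gradient agree with a $C^1$ function and its gradient \cite[Section 6.6]{EG}. So $\{\bv\ne0\}$ is, up to a null set, a countable disjoint union of compact sets, on each of which $F$ agrees with a $C^1$ map into $\R\times\T$ having Jacobian $J$. Let $G$ be this union. Apply the classical area formula \cite[Section 3.3]{EG} on each piece and sum.
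\end{proof}

\emph{Reflection.} Given a flow in $\R^2_+$ or $\Omega_\infty$, extend $v_1$ and $P$ evenly and $v_2$ oddly across the walls. By \eqref{slip}, the extension lies in $H^1_{\loc}(M)$, where $M=\R^2$ or $M=\R\times(\R/4\Z)$ respectively. By parity it satisfies \eqref{Euler} a.e. Moreover,
\begin{equation}\label{eq:double}
\cT(\bv,M)=2\,\cT(\bv,\Omega),\qquad \osc_MP=\osc_\Omega P .
\end{equation}

\emph{Cutoff functions.} Let $r(x)=|x|$ on $\R^2$ and $r(x)=|x_1|$ on $\R\times(\R/4\Z)$. For $R\ge1$ put
\[
\zeta(s)=\min\{1,(2-s)_+\},\qquad \eta_R=\zeta(r/R),\qquad
E(R)=\int_M|\nabla P|\,|\nabla\eta_R|\,dx .
\]
The gradient of $\eta_R$ is at most $1/R$, and it vanishes outside a set of area at most $CR^2$. So it is bounded in $L^{q'}$, uniformly in $R$, whenever $2\le q'\le\infty$. If $\nabla P\in L^q(M)$ with $1\le q\le2$, H\"older's inequality gives
\begin{equation}\label{eq:E}
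E(R)\le C\|\nabla P\|_{L^q(\{r>R\})}\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\section{Rigidity in the absence of stagnation points}\label{sec:rigid}

We use the energy argument for the flow angle, as in \cite{GXX}. Since the angle may be unbounded, we truncate it in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By reflection we may take $\Omega=\R^2$. As $|\bv|$ is locally bounded away from zero, $\bv/|\bv|\in H^1_{\loc}$. Hence $\theta$ lifts to a real-valued function in $H^1_{\loc}(\R^2)$, whose gradient is given by \eqref{eq:def}. Taking $f=P$ and $\phi=\eta_R\arctan\theta$ in \eqref{eq:ibp}, we get
\[
\int\eta_R\,\frac{|\bv|^2|\nabla\theta|^2}{1+\theta^2}\,dx
=-\int(\arctan\theta)\,\nabla^\perp P\cdot\nabla\eta_R\,dx\le\frac\pi2E(R).
\]
By \eqref{eq:E}, $\nabla\theta=0$, and so $\nabla P=0$. Thus $\bv=|\bv|\be$ for a constant unit vector $\be$. Incompressibility gives $\be\cdot\nabla|\bv|=0$, so $\bv$ is a shear flow.
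\end{proof}

In view of \eqref{eq:L2}, this also proves Theorem~\ref{thm:main}(i). The corollary is not needed later. We deduce it as in \cite{GLXX}, with Ne\v cas' inequality in place of the BMO estimate.

\begin{proof}[Proof of Corollary~\ref{cor:HN}]
After reflecting, and unrolling the cylinder in the case of the strip, we have a flow in $\R^2$. Let $B$ be a disc and $f_B$ the mean of $f\in L^2(B)$. Ne\v cas' inequality \cite[Chapter I, Proposition 1.2]{Te} states that $\|f-f_B\|_{L^2(B)}\le C\|\mathbf A\|_{L^2(B)}$ whenever $\nabla f=\Div\mathbf A$ for a matrix field $\mathbf A$. By scaling, $C$ does not depend on $B$. We apply it on $B=B_{2R}$ to $\nabla P=-\Div(\bv\otimes\bv)$.

Lift $\theta$ as above, so that $\nabla^\perp\theta=-|\bv|^{-2}\nabla P$. Then \eqref{eq:ibp} with $f=\theta$ and $\phi=\eta_R^2(P-P_B)$, and the Cauchy--Schwarz inequality, give
\[
\int_{B_R}|\nabla P|^2\,dx\le\frac{4b^2}{a^2R^2}\int_{B}|P-P_B|^2\,dx\le \frac{Cb^6}{a^2}.
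\]
Hence $\nabla P\in L^2(\R^2)$, and Theorem~\ref{thm:rigid} applies.
\end{proof}

\section{A local estimate and the limits of the pressure}\label{sec:local}

The following proposition is the core of the paper. By \eqref{eq:J}, its hypotheses on $(\bv,P)$ hold for every flow on $M$. The extra generality is used only for the periodic strip.

\begin{prop}\label{prop:local}
Let $\bv,P\in H^1_{\loc}(M)$ satisfy
\begin{equation}\label{eq:hyp}
|\nabla P|\le|\bv|\,|\nabla\bv|\quad\text{and}\quad J\ge0\qquad\text{a.e. in }M,
\end{equation}
and suppose that \eqref{eq:rot} holds in a connected open set $U\subset M$. If $\eta\ge0$ is a compactly supported Lipschitz function with $\eta\ge1$ on $U$, then
\begin{equation}\label{eq:local}
\osc_UP\le\frac1{2\pi}\int_M\eta J\,dx+\frac12\int_M|\nabla P|\,|\nabla\eta|\,dx .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:hyp}, $0\le J\le|\nabla\bv|^2$, so $\eta J\in L^1(M)$. We write $y=(t,\vartheta)$ for points of $\R\times\T$.

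\smallskip
\emph{Step 1. Integration by parts.} We claim that for every $g\in C_c^\infty(\R\times\T)$,
\begin{equation}\label{eq:key}
\int(\partial_\vartheta g)(F)\,\eta J\,dx=-\int g(F)\,\nabla^\perp P\cdot\nabla\eta\,dx .
\end{equation}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\varepsilon=\chi(|\bv|/\varepsilon)$. The product $g(F)\chi_\varepsilon$ is a smooth function of $(P,\bv)$ with bounded first derivatives. So we may take $f=P$ and $\phi=\eta\,g(F)\chi_\varepsilon$ in \eqref{eq:ibp}. Since $\nabla^\perp P\cdot\nabla P=0$, we obtain
\[
\int\chi_\varepsilon\Big[(\partial_\vartheta g)(F)\,\eta J+g(F)\,\nabla^\perp P\cdot\nabla\eta\Big]dx
=-\int\eta\,g(F)\,\nabla^\perp P\cdot\nabla\chi_\varepsilon\,dx .
\]
By \eqref{eq:hyp},
\[
|\nabla P|\,|\nabla\chi_\varepsilon|\le2\|\chi'\|_{L^\infty}|\nabla\bv|^2\,\mathbf 1_{\{0<|\bv|<2\varepsilon\}} .
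\]
Letting $\varepsilon\to0$, we get \eqref{eq:key} by dominated convergence.

\smallskip
\emph{Step 2. The number of preimages.} With $G$ as in Lemma~\ref{lem:area}, let
\[
n(y)=\sum_{x\in G\cap F^{-1}(y)}\eta(x).
\]
By that lemma, $n\in L^1(\R\times\T)$. If $\rho_k$ are standard mollifiers, the lemma also shows that $n_k=\rho_k*n$ is given by
\[
n_k(y)=\int\rho_k(y-F)\,\eta J\,dx .
\]
Differentiating, and applying \eqref{eq:key} to $g=\rho_k(y-\cdot\,)$, we find
\[
\partial_\vartheta n_k(y)=\int\rho_k(y-F)\,\nabla^\perp P\cdot\nabla\eta\,dx .
\]
Integration in $y$ yields
\[
\int n_k\,dy=\int\eta J\,dx,\qquad
\int|\partial_\vartheta n_k|\,dy\le\int|\nabla P|\,|\nabla\eta|\,dx .
\]
Every $f\in C^1(\T)$ satisfies $\max f\le\frac1{2\pi}\int_\T f+\frac12\int_\T|f'|$. We apply this to $n_k(t,\cdot)$ and integrate in $t$. By Fatou's lemma, the nonnegative Borel function $m(t)=\liminf_{k\to\infty}\max_\vartheta n_k(t,\vartheta)$ satisfies
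\begin{equation}\label{eq:m}
\int_\R m\,dt\le\frac1{2\pi}\int\eta J\,dx+\frac12\int|\nabla P|\,|\nabla\eta|\,dx .
\end{equation}
Since $n_k\to n$ a.e., we also have $n(t,\vartheta)\le m(t)$ for a.e. $(t,\vartheta)$.

\smallskip
\emph{Step 3. The pressure skips almost no value.} Let $A=\{t:m(t)<1\}$. For a.e. $y\in A\times\T$ we have $n(y)<1$. Such a $y$ has no preimage in $G\cap U$, because each one would contribute at least $1$ to $n(y)$. Hence, by Lemma~\ref{lem:area},
\[
\int_{U\cap\{P\in A\}}J\,dx=0 .
\]
As \eqref{eq:J} holds in $U$, it follows that $\mathbf 1_A(P)\nabla P=0$ a.e. in $U$.

Put $h(t)=\int_0^t\mathbf 1_A$. By the chain rule $\nabla h(P)=0$ in $U$, so $h(P)$ is a.e. constant on the connected set $U$. Since $h$ is nondecreasing, it is constant on the open interval $I$ between the essential infimum and the essential supremum of $P$ on $U$. This means that $|A\cap I|=0$, that is, $m\ge1$ a.e. on $I$. Therefore $\osc_UP=|I|\le\int_\R m\,dt$, and \eqref{eq:m} completes the proof.
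\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
A flow in $\Oper$ is also a flow in $\Omega_\infty$. So in all four cases we obtain, reflecting if necessary, a flow on $M=\R^2$ or $M=\R\times(\R/4\Z)$.

For $x_0\in M$ and small $\delta>0$, apply \eqref{eq:local} with $U=B_\delta(x_0)$ and $\eta=\zeta(|x-x_0|/\delta)$. The norm $\|\nabla\eta\|_{L^2}$ does not depend on $\delta$, so
\[
\osc_{B_\delta(x_0)}P\le\frac1{2\pi}\|\nabla\bv\|^2_{L^2(B_{2\delta}(x_0))}+C\|\nabla P\|_{L^2(B_{2\delta}(x_0))}\longrightarrow0
\quad\text{as }\delta\to0 .
\]
Thus $P$ has a continuous representative. This settles the periodic strip, whose closure is compact.

In the other three cases $J\in L^1(M)$ and $\nabla P\in L^2(M)$, by \eqref{eq:L2} and \eqref{eq:double}. Let $W$ be a component of $\{r>2R\}$; there is one in the plane and there are two on the cylinder. For $S>2R$, apply \eqref{eq:local} with $U=W\cap\{r<S\}$ and $\eta=\eta_S-\eta_R$. Letting $S\to\infty$ and using \eqref{eq:E}, we get
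\[
\osc_WP\le\frac1{2\pi}\int_{\{r>R\}}J\,dx+\frac12E(R).
\]
The right side tends to zero as $R\to\infty$. So $P$ converges uniformly to a finite limit at each end of $M$. Being continuous, it is bounded.
\end{proof}

\section{Lower bounds for the total curvature}\label{sec:lower}

We now prove \eqref{eq:sharp}. Suppose first that $\Omega\ne\Oper$, and reflect if there is a wall. Apply \eqref{eq:local} with $U=\{r<R\}$ and $\eta=\eta_R$, and let $R\to\infty$. By \eqref{eq:L2} and \eqref{eq:E},
\[
2\pi\osc_MP\le\cT(\bv,M).
\]
This is \eqref{eq:sharp} for the plane. By \eqref{eq:double}, it is also \eqref{eq:sharp} for $\R^2_+$ and $\Omega_\infty$.

For the periodic strip we need Bernoulli's law on the walls only. It follows from a thin-layer estimate, of the kind used by Amick \cite{Am} for velocities vanishing on the boundary.

\begin{lemma}\label{lem:wall}
For a bounded flow in $\Oper$, the function $H=P+\frac12v_1^2\in H^1(\Oper)$ has constant traces $C_\pm$ on $\T\times\{\pm1\}$.
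\end{lemma}

\begin{proof}
The first momentum equation reads $\partial_1H=-v_2\,\partial_2v_1$. Let $L_\delta$ be the layer of width $\delta$ along one wall, and let $H_\delta(x_1)$ be the vertical average of $H$ across it. By \eqref{slip}, $\|v_2\|_{L^2(L_\delta)}\le\delta\|\partial_2v_2\|_{L^2(L_\delta)}$. Hence
\[
\|H_\delta'\|_{L^1(\T)}\le\frac1\delta\|v_2\|_{L^2(L_\delta)}\|\partial_2v_1\|_{L^2(L_\delta)}
\le\|\nabla\bv\|_{L^2(L_\delta)}^2\longrightarrow0
\]
as $\delta\to0$. Since $H_\delta$ converges in $L^2(\T)$ to the trace of $H$, this trace is constant.
\end{proof}

We extend the flow from $\Oper$ to $M=\T\times\R$. On $\{\pm x_2>1\}$ set
\[
\bv=(w,0),\qquad P=C_\pm-\tfrac12w^2,
\]
where $w(x)=(2-|x_2|)\,v_1(x_1,\pm2-x_2)$ for $|x_2|<2$, and $w=0$ for $|x_2|\ge2$. By \eqref{slip} and Lemma~\ref{lem:wall}, the traces from the two sides of each wall agree. So $\bv,P\in H^1_{\loc}(M)$.

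Outside the strip we have $|\nabla P|=|w|\,|\nabla w|=|\bv|\,|\nabla\bv|$, and $J=0$ because $v_2\equiv0$. Thus \eqref{eq:hyp} holds on all of $M$. Apply Proposition~\ref{prop:local} with $U=\Oper$ and $\eta=\zeta(|x_2|/2)$. Since $\nabla\eta=0$ for $|x_2|<2$ and $\nabla P=0$ for $|x_2|>2$, the last term of \eqref{eq:local} vanishes. Therefore
\[
2\pi\osc_{\Oper}P\le\int_{\Oper}J\,dx=\cT(\bv,\Oper),
\]
and \eqref{eq:sharp} is proved in all four domains.

\section{Extremal flows}\label{sec:examples}

It remains to find cases of equality. Each flow below has nonconstant pressure, so none is a shear flow. The first example is the one used in \cite{GLXX}.

\begin{example}[The plane and the periodic strip]
Take a nonzero $V\in C_c^\infty((0,1))$ and set
\[
\bv=V(|x|)\frac{x^\perp}{|x|},\qquad P=\int_0^{|x|}\frac{V(s)^2}{s}\,ds .
\]
This is a smooth flow in $\R^2$ that is at rest outside the unit disc, so it also defines a flow in $\Oper$. Here $J=V(|x|)^2/|x|^2$, and hence $\cT=2\pi\int_0^1V(s)^2s^{-1}\,ds=2\pi\osc P$.
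\end{example}

For the other two domains we use a stream function $\arctan(XY)$, with $X=X(x_1)$ and $Y=Y(x_2)$. This ansatz is classical for the sine-Gordon equation \cite{La}, and separable solutions for more general nonlinearities are studied in \cite{GI,MR}. We verify directly everything that we need.

Let $c\in\{0,1\}$, and suppose that $X$ and $Y$ are $C^2$ solutions of
\begin{equation}\label{eq:ode}
\begin{aligned}
X'^2-XX''&=(1-X^2)(c+X^2),\\
Y'^2-YY''&=(1+Y^2)(1-cY^2).
\end{aligned}
\end{equation}
With $D=1+X^2Y^2$, put
\begin{equation}\label{eq:ansatz}
\bv=\nabla^\perp\arctan(XY)=\frac{(-XY',\,X'Y)}{D},\qquad
P=\frac{(1-X^2)(1-cY^2)}{2D}.
\end{equation}
Then $\Div\bv=0$, and differentiation gives
\begin{align*}
D^2(v_1\nabla v_2-v_2\nabla v_1)&=\big(YY'(X'^2-XX''),\ -XX'(Y'^2-YY'')\big),\\
D^2\,\nabla^\perp P&=\big(YY'(1-X^2)(c+X^2),\ -XX'(1+Y^2)(1-cY^2)\big).
\end{align*}
By \eqref{eq:ode} these are equal. So \eqref{eq:rot} holds, and $(\bv,P)$ solves \eqref{Euler}. Equality in \eqref{eq:sharp} will come from the following criterion.

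\begin{lemma}\label{lem:equal}
Let $(\bv,P)$ be a bounded flow in $\R^2_+$ or $\Omega_\infty$, smooth in the interior, with $P$ bounded. Suppose that $v_2>0$ and $\nabla P\ne0$ in $\Omega$, and that each level set of $P$ in $\Omega$ is connected. Then $\cT(\bv,\Omega)=\pi\osc_\Omega P<\infty$.
\end{lemma}

\begin{proof}
The angle $\theta$ is a smooth function with values in $(0,\pi)$. Since $\nabla^\perp P\cdot\nabla\theta=J>0$, it is strictly monotone along each level curve of $P$. So $F$ is injective, and
\[
\cT(\bv,\Omega)=|F(\Omega)|\le\pi\osc_\Omega P<\infty .
\]
The opposite inequality is \eqref{eq:sharp}.
\end{proof}

\begin{example}[The half-plane]
Take $c=1$, $X=\tanh x_1$ and $Y=\tanh x_2$, which solve \eqref{eq:ode}. The field $\bv$ in \eqref{eq:ansatz} is smooth and bounded. Its component $v_2$ is positive for $x_2>0$ and vanishes for $x_2=0$. Moreover,
\[
P=\frac1{1+\cosh2x_1\cosh2x_2}.
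\]
So $\partial_2P<0$ in $\R^2_+$, and each level set of $P$ is a graph over an interval of the $x_1$-axis. Lemma~\ref{lem:equal} gives $\cT=\pi\osc P=\pi/2$.
\end{example}

\begin{example}[The infinite strip]
Take $c=0$, and let $X$ solve
\[
X'=X\sqrt{X^2-1-2\log X},\qquad X(0)=\tfrac12 .
\]
The right side is smooth, positive and bounded for $0<X<1$. It is $O(1-X)$ near $1$ and $O(X|\log X|^{1/2})$ near $0$, so neither endpoint is reached in finite time. Hence $X$ increases from $0$ to $1$ on $\R$. Differentiating the equation gives $(X'/X)'=X^2-1$, which is the first equation of \eqref{eq:ode}.

Let $Y$ be the solution of
\[
Y''=-2Y(1+\log Y),\qquad Y(0)=1,\quad Y'(0)=0 .
\]
It is even and satisfies $Y'^2=1-Y^2-2Y^2\log Y$, so that $Y'^2-YY''=1+Y^2$. This is the second equation of \eqref{eq:ode}. Since $Y''(0)<0$, and $Y'^2\ge1-Y^2$ as long as $0<Y\le1$, the function $Y$ decreases to $0$ at some point $\ell\in(0,\pi/2]$. Since $s\log s$ is continuous at $s=0$, we have $Y\in C^2([-\ell,\ell])$.

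Thus \eqref{eq:ansatz} defines a bounded flow in $\R\times(-\ell,\ell)$ that is smooth in the interior and $C^1$ up to the walls. The component $v_2$ is positive in the interior and vanishes on the walls. The pressure satisfies
\[
P=\frac{1-X^2}{2D},\qquad \partial_1P=-\frac{XX'(1+Y^2)}{D^2}<0 .
\]
It decreases from $\frac12$ to $0$ along every horizontal line, so each level set is a graph over $(-\ell,\ell)$. By Lemma~\ref{lem:equal}, the rescaled flow $(\bv(\ell x),P(\ell x))$ in $\Omega_\infty$ satisfies $\cT=\pi\osc P=\pi/2$.
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
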